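\documentclass[final,3p,times]{elsarticle}

\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem~\ref{flow}}
\newtheorem*{thmB}{Theorem~\ref{semi}}
\theoremstyle{definition}
\newtheorem{sn}[thm]{Definition}
\newtheorem*{note}{Note}
\newtheorem*{sdt}{Standing terminology}
\newtheorem*{sh}{Standing hypothesis}
\numberwithin{equation}{section}

\newcommand{\cls}{\operatorname{cls}}
\newcommand{\Paa}{P_{\!aa}}

\begin{document}

\begin{frontmatter}
\title{A short proof of Veech's structure theorem for almost automorphic flows and semiflows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Veech's structure theorem says that an almost automorphic flow on a compact $\mathrm{T}_2$ space has an equicontinuous factor whose singleton fibres are exactly the almost automorphic points. We prove it in less than a page, for any phase group and without metrizability. One sequence of nested open sets shows that the sets $\bigcup_t tO\times tO$, with $O$ non-empty and open, form a base of a uniformity, and the separated quotient of this uniformity is the required factor. The method also proves the theorem for surjective semiflows with any phase semigroup.
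\end{abstract}

\begin{keyword}
Almost automorphy; equicontinuous factor; almost 1-1 extension; semiflow.

\medskip
\MSC[2010] 37B05 $\cdot$ 37B20 $\cdot$ 54E15
\end{keyword}
\end{frontmatter}

\section{Introduction}\label{sec1}

\begin{sdt}
The following notation is fixed.
\begin{enumerate}
\item $X$ denotes a non-empty compact $\mathrm{T}_2$ space and $\varDelta_X$ its diagonal.
\item $T$ denotes a topological semigroup having an identity $e$.
\item For $E\subseteq X\times X$ we put $E[x]=\{y\,|\,(x,y)\in E\}$, $E^2=E\circ E$ and $E^3=E\circ E\circ E$.
\end{enumerate}
\end{sdt}

\begin{description}
\item[A.] A \textit{semiflow} $(T,X)$ is a jointly continuous action $(t,x)\mapsto tx$ in which $e$ acts as the identity. It is a \textit{flow} if $T$ is a group. It is \textit{surjective} (resp.\ \textit{invertible}) if each $t\in T$ acts as a surjection (resp.\ bijection). We write $t^{-1}[S]$ for the preimage of $S$, and let $T$ act diagonally on $X\times X$.

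\item[B.] $(T,X)$ is \textit{minimal} if all orbits are dense. It is \textit{equicontinuous} if the maps $x\mapsto tx$ form an equicontinuous family for the unique compatible uniformity of $X$. An \textit{epimorphism} is a continuous equivariant surjection. An epimorphism of minimal semiflows is an \textit{almost 1-1 extension} if some fibre is a single point.

\item[C.] Almost automorphy goes back to Bochner, and its structure theory to Veech \cite{V65,V77}. Veech's theorem turns a condition on the limits of one orbit into the existence of an equicontinuous factor. Our aim is to construct that factor directly from the definition.
\end{description}

\subsection{Basic notation}

\begin{sn}[{cf.~\cite{V65} and \cite[Definition~0.9]{Dai}}]\label{def}
A point $x$ of a semiflow $(T,X)$ is \textit{almost automorphic} (a.a.), written $x\in\Paa(T,X)$, if for all nets $\{t_n\}$ in $T$ and $\{x_n'\}$ in $X$, the conditions $t_nx\to y$, $t_nx_n'=y$ and $x_n'\to x'$ force $x'=x$. The semiflow is \textit{a.a.} if it has an a.a. point with dense orbit.
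\end{sn}

By compactness, $x$ is a.a. if and only if, for every neighborhood $U$ of $x$ and every net $\{t_n\}$ in $T$,
\begin{equation}\label{aa}
t_nx\to y\quad\Longrightarrow\quad t_n^{-1}[y]\subseteq U\ \text{ eventually}.
\end{equation}
For a flow this reads: $t_nx\to y$ implies $t_n^{-1}y\to x$.

The only outside tool we use is the separated quotient of a uniform space. We record it in the form needed.

\begin{lem}[{cf.~\cite[Ch.~II, \S3.8]{Bou}}]\label{quot}
Let $(T,X)$ be a semiflow, and let $\mathscr{E}$ be a non-empty family of symmetric open subsets of $X\times X$ containing $\varDelta_X$. Suppose that
\begin{enumerate}
\item[\upshape(U1)] the intersection of any two members contains a member;
\item[\upshape(U2)] every member contains $E^2$ for some $E\in\mathscr{E}$;
\item[\upshape(U3)] every member contains $TE$ for some $E\in\mathscr{E}$.
\end{enumerate}
Then $R=\bigcap_{E\in\mathscr{E}}E=\bigcap_{E\in\mathscr{E}}\cls E$ is an equivalence relation, and the projection $\pi\colon X\to Y=X/R$ is an epimorphism onto an equicontinuous semiflow.
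\end{lem}

\begin{proof}
By (U1) and (U2), $\mathscr{E}$ is a base of a uniformity on the set $X$. The associated separated uniform space is $Y$, with base $\{(\pi\times\pi)E\,|\,E\in\mathscr{E}\}$. The two intersections agree because $\cls E\subseteq E^3$. As the members of $\mathscr{E}$ are open, $\pi$ is continuous, so $Y$ is compact $\mathrm{T}_2$. By (U3), the maps $\pi(x)\mapsto\pi(tx)$ are well defined and equicontinuous. The action on $Y$ is jointly continuous since $\mathrm{id}_T\times\pi$ is closed, and hence a quotient map.
\end{proof}

\subsection{Main statements}

\subsubsection{Flows}

\begin{thm}[{Veech's structure theorem; cf.~\cite[Theorem~2.1.2]{V77} and \cite[Theorem~0.13]{Dai}}]\label{flow}
Every a.a. flow $(T,X)$ is minimal and admits an almost 1-1 extension $\pi\colon(T,X)\to(T,Y)$ onto an equicontinuous flow, with
\[
\Paa(T,X)=\{x\in X\,|\,\pi^{-1}[\pi(x)]=\{x\}\}.
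\]
\end{thm}

Veech \cite{V65} treated the hull of an a.a. function on a discrete group. Auslander and Markley \cite[Theorem~19]{AM} treated abelian groups acting on compact metric spaces; see \cite[\S0.3]{Dai} for this history. The closest earlier work is Dai's proof of the general case \cite{Dai}, which has four parts.
\begin{enumerate}
\item Veech's inductive construction of long products with summable errors is adapted to continuous pseudo-metrics \cite[Theorem~1.10]{Dai}.
\item This yields Bohr almost automorphy, and then local almost periodicity \cite[Theorems~2.2 and~2.5]{Dai}.
\item A.a. points are shown to be distal by means of IP$^*$-recurrence \cite[Lemma~1.8]{Dai}.
\item The factor is supplied by the Ellis--Gottschalk theorem on locally almost periodic flows \cite[Proposition~5.27]{E69}.
\end{enumerate}
A further proof is given by Dai, Liang and Yin \cite[\S6.2]{DLY}. According to their introduction, it follows a study of a.a. functions on left-topological groups. We have not examined that section, so the detailed comparison here is with \cite{Dai} only.

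The proof in \S\ref{sec2} uses none of the four ingredients above, and no function spaces, invariant measures or enveloping semigroups. Lemma~\ref{key} takes the place of the first two, the third is not needed, and a density argument of three lines takes the place of the fourth.

Some of the ideas are classical. The sets $\bigcup_t tO\times tO$ underlie the regionally proximal relation of Ellis and Gottschalk \cite{EG}. The conclusion of Lemma~\ref{key} is a form of local almost periodicity, which is also the intermediate property in \cite{AM,Dai}. The nested sets in its proof are those of Baire's theorem, used here to pass from a pointwise to a locally uniform statement, as in the theory of separate and joint continuity (cf.~\cite{Nam}).

\subsubsection{Semiflows}

In \S\ref{sec3} we adapt the argument to semigroups. That section is not needed for Theorem~\ref{flow}.

\begin{thm}\label{semi}
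Every surjective a.a. semiflow $(T,X)$ is minimal and admits an almost 1-1 extension $\pi\colon(T,X)\to(T,Y)$ onto an equicontinuous invertible semiflow, with
\[
\Paa(T,X)=\{x\in X\,|\,\pi^{-1}[\pi(x)]=\{x\}\}.
\]
\end{thm}

Such a factor is obtained in \cite[Theorem~5.9]{Dai} when $T$ is abelian, and in \cite[Theorem~1.15]{DaiM} when there is an invariant measure. Both results assume that the set-valued maps $x\mapsto t^{-1}[x]$ are continuous. Theorem~\ref{semi} needs none of these hypotheses. It supplies the implication left open in \cite[Question~5.14(2)]{Dai}, and Corollary~\ref{cor} answers \cite[Question~2.7]{Dai} for surjective semiflows.

\section{Veech's structure theorem for a.a. flows}\label{sec2}

\begin{sh}
In this section $(T,X)$ is a flow and $x_0$ is an a.a. point with dense orbit.
\end{sh}

For a non-empty open set $O\subseteq X$, put
\[
E_O={\bigcup}_{t\in T}\,tO\times tO.
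\]
This set is open, symmetric and invariant, and $E_{tO}=E_O$. The cell $E_O[x]$ is the union of the translates of $O$ that contain $x$.

\begin{lem}\label{key}
If $x\in\Paa(T,X)$ and $U$ is a neighborhood of $x$, then $E_O[x]\subseteq U$ for some non-empty open set $O$.
\end{lem}

\begin{proof}
We may take $U$ closed. Suppose the lemma fails. Then for every non-empty open $O$ there is a $t\in T$ with $x\in t^{-1}O\not\subseteq U$; that is, $tx\in O$ and the open set $O\setminus tU$ is non-empty. Starting from $O_1=X$ and using regularity, we can therefore choose $t_n\in T$ and non-empty open sets $O_n$ such that
\[
t_nx\in O_n\quad\text{and}\quad \cls O_{n+1}\subseteq O_n\setminus t_nU\qquad(n=1,2,\dotsc).
\]
Some subnet of $\{t_nx\}$ converges, say to $y$. For every $n$ we have $y\in\cls O_{n+1}$, and so $t_n^{-1}y\notin U$. This contradicts \eqref{aa}.
\end{proof}

\begin{thmA}
The flow $(T,X)$ is minimal and has an equicontinuous factor whose singleton fibres are exactly the a.a. points.
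\end{thmA}

\begin{proof}
\textit{Minimality.} Given $y\in X$, take a net with $t_nx_0\to y$. Then $t_n^{-1}y\to x_0$, so $\cls Ty\supseteq\cls Tx_0=X$. Thus the flow is minimal. In particular, the translates of any non-empty open $O$ cover $X$, and $\varDelta_X\subseteq E_O$.

\smallskip
\textit{The factor.} We apply Lemma~\ref{quot} to the family of all $E_O$. Condition (U3) holds by invariance. For (U1), given $O_1$ and $O_2$, choose $t$ with $O=O_1\cap tO_2\neq\emptyset$; then $E_O\subseteq E_{O_1}\cap E_{O_2}$.

For (U2), let $U$ be non-empty and open. After translating $U$ we may assume $x_0\in U$. By Lemma~\ref{key}, choose $O$ with $E_O[x_0]\subseteq U$. If two translates of $O$ meet, their intersection contains some point $tx_0$ of the dense orbit, so their union lies in
\[
E_O[tx_0]=tE_O[x_0]\subseteq tU.
\]
Hence $E_O^2\subseteq E_U$. We obtain an equicontinuous factor $\pi\colon X\to Y=X/R$, where $R=\bigcap_OE_O=\bigcap_O\cls E_O$.

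\smallskip
\textit{The fibres.} If $x$ is a.a., then $R[x]=\{x\}$ by Lemma~\ref{key}. This applies to $x_0$, so $\pi$ is almost 1-1. Conversely, suppose that $R[x]=\{x\}$, $t_nx\to y$ and $t_n^{-1}y\to x'$. For each $O$ we have $(t_nx,y)\in E_O$ eventually. By invariance $(x,t_n^{-1}y)\in E_O$ eventually, so $(x,x')\in\cls E_O$. Thus $x'\in R[x]=\{x\}$, and $x$ is a.a.
\end{proof}

This completes the proof of Theorem~\ref{flow}.

\begin{note}
When $X$ has a metric $d$, Lemma~\ref{key} is Baire's theorem itself. For closed $U$, the sets
\[
F_k=\{y\,|\,y\in tU\text{ for all }t\in T\text{ with }d(tx,y)<1/k\}
\]
are closed, and they cover $X$ by \eqref{aa}. So some $F_k$ contains a non-empty open set $O$ of diameter less than $1/k$, and then $E_O[x]\subseteq U$.
\end{note}

\section{The structure theorem for surjective semiflows}\label{sec3}

\begin{sh}
In this section $(T,X)$ is a surjective semiflow, $A=\Paa(T,X)$, and $x_0\in A$ has a dense orbit.
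\end{sh}

\subsection{Translates of open sets}

The image of an open set need no longer be open. We use instead the \textit{small image}, familiar from the theory of irreducible maps:
\[
t_*W=\{y\,|\,t^{-1}[y]\subseteq W\}=X\setminus t(X\setminus W).
\]
It is open if $W$ is open, and $t_*W\subseteq tW$ by surjectivity.

Parts (1) and (2) of the next lemma appear after \cite[Definition~0.9]{Dai}. Part (3) is an instance of Furstenberg's $\Delta^*$-recurrence \cite[Theorem~9.13]{Fur}. We include the proofs.

\begin{lem}\label{basic}
Let $a,b\in A$ and $t\in T$, and let $U\ni a$ and $V\ni b$ be open. Then:
\begin{enumerate}
\item[$(1)$] $ta\in A$. In particular, $A$ is dense in $X$.
\item[$(2)$] $ta\in t_*U$.
\item[$(3)$] $t^ka\in U$ and $t^kb\in V$ for some $k\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1): Let $t_nta\to y$ and let $W$ be a neighborhood of $ta$. By \eqref{aa} at $a$, eventually $t^{-1}[t_n^{-1}[y]]\subseteq t^{-1}[W]$. Since $t$ is onto, $t_n^{-1}[y]\subseteq W$ eventually.

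(2): Apply \eqref{aa} to the constant net $t_n=t$.

(3): Let $(y,z)$ be the limit of a subnet of the sequence $\{t^n(a,b)\}$. By \eqref{aa} there is an $m$ with $(y,z)\in(t^m)_*U\times(t^m)_*V$. This set is open, so it contains $t^n(a,b)$ for some $n>m$. Take $k=n-m$.
\end{proof}

\begin{sn}
A \textit{translate} of a non-empty open set $O$ is a set obtained from $O$ by finitely many operations of the forms $W\mapsto t^{-1}[W]$ and $W\mapsto t_*W$, with $t\in T$. We let $E_O$ be the union of the sets $W\times W$ over all translates $W$ of $O$.
\end{sn}

Translates are open, and for a flow $E_O$ is the same set as in \S\ref{sec2}.

\begin{lem}\label{pair}
If $a,b\in A$ lie in one translate of $O$, then $sa,sb\in O$ for some $s\in T$.
\end{lem}

\begin{proof}
We induct on the number of operations, taking $s=e$ if there are none. If $a,b\in t^{-1}[W]$, then $ta,tb\in A\cap W$. If $a,b\in t_*W$, then Lemma~\ref{basic}(3) gives $k\ge1$ with $t^ka,t^kb\in t_*W$, and so $t^{k-1}a,t^{k-1}b\in A\cap W$. In either case the induction hypothesis applies to $W$.
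\end{proof}

\begin{lem}\label{key2}
If $x\in A$ and $U$ is a neighborhood of $x$, then $E_O[x]\subseteq U$ for some non-empty open set $O$.
\end{lem}

\begin{proof}
We may take $U$ closed. We first find a non-empty open $O$ such that, for all $t\in T$,
\begin{equation}\label{loc}
tx\in O\quad\Longrightarrow\quad t^{-1}[O]\subseteq U.
\end{equation}
Suppose there is none, and put $O_1=X$. Given $O_n$, choose $t_n$ such that $t_nx\in O_n$ and the open set $G_n=t_n^{-1}[O_n]\setminus U$ is non-empty. The open set $(t_n)_*G_n$ is contained in $O_n$, and it is non-empty by Lemma~\ref{basic}(1) and (2). Choose a non-empty open $O_{n+1}$ with $\cls O_{n+1}\subseteq(t_n)_*G_n$.

Let $y$ be the limit of a subnet of $\{t_nx\}$. For every $n$ we have $y\in\cls O_{n+1}$, so the non-empty set $t_n^{-1}[y]$ lies in $G_n$ and misses $U$. This contradicts \eqref{aa}.

Now let $O$ satisfy \eqref{loc}, and let $W$ be a translate of $O$ containing $x$. For $a\in A\cap W$, Lemma~\ref{pair} gives an $s$ with $sx,sa\in O$, whence $a\in U$. Since $A$ is dense and $U$ is closed, $W\subseteq U$.
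\end{proof}

\subsection{The equicontinuous factor}

\begin{thmB}
The semiflow $(T,X)$ is minimal and has an equicontinuous invertible factor whose singleton fibres are exactly the a.a. points.
\end{thmB}

\begin{proof}
\textit{The factor.} Let $O$ be non-empty and open, and choose $s$ with $x_0\in V=s^{-1}[O]$. Given $y\in X$, take a net with $t_nx_0\to y$. By \eqref{aa}, $y\in(t_n)_*V$ eventually. So the translates of $O$ cover $X$, and $\varDelta_X\subseteq E_O$. We now check the conditions of Lemma~\ref{quot}.

(U1): Given $O_1$ and $O_2$, some translate $W$ of $O_2$ meets $O_1$. Both operations preserve inclusions, so $E_{O_1\cap W}\subseteq E_{O_1}\cap E_{O_2}$.

(U2): Given a non-empty open $U$, take a translate $V$ of $U$ containing $x_0$. By Lemma~\ref{key2}, choose $O$ with $E_O[x_0]\subseteq V$. If two translates $W,W'$ of $O$ meet, they share a point $tx_0$. Then $t^{-1}[W]$ and $t^{-1}[W']$ are translates of $O$ containing $x_0$, so they lie in $V$. Thus $W\cup W'\subseteq t_*V$, and $E_O^2\subseteq E_U$.

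(U3): By Lemma~\ref{basic}(2), each $t$ maps $E_O\cap(A\times A)$ into $E_O$. This subset is dense in $E_O$, so $TE_O\subseteq\cls E_O\subseteq E_O^3$. Now apply (U2) twice.

We obtain an equicontinuous factor $\pi\colon X\to Y=X/R$ with $R=\bigcap_OE_O=\bigcap_O\cls E_O$. From the definition of translates,
\begin{equation}\label{back}
(ty,tz)\in E_O\quad\Longrightarrow\quad(y,z)\in E_O.
\end{equation}
Hence each $t$ is injective on $Y$. It is also onto, so $(T,Y)$ is invertible.

\smallskip
\textit{The fibres.} If $x\in A$, then $R[x]=\{x\}$ by Lemma~\ref{key2}. Conversely, suppose that $R[x]=\{x\}$, $t_nx\to y$, $t_nx_n'=y$ and $x_n'\to x'$. For each $O$ we have $(t_nx,t_nx_n')\in E_O$ eventually, so $(x,x')\in\cls E_O$ by \eqref{back}. Thus $x'=x$, and $x\in A$.

\smallskip
\textit{Minimality.} Let $y\in X$ and let $U$ be a neighborhood of $x_0$. By Lemma~\ref{key2}, (U2) and (U3), there are $O$ and $O'$ with $E_O^2[x_0]\subseteq U$ and $TE_{O'}\subseteq E_O$. Choose $t$ with $(tx_0,y)\in E_{O'}$. By Lemma~\ref{basic}(3), choose $k\ge1$ with $(x_0,t^kx_0)\in E_O$. Since $(t^kx_0,t^{k-1}y)\in E_O$, we get $t^{k-1}y\in U$. Therefore $x_0\in\cls Ty$, and $\cls Ty=X$.
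\end{proof}

\subsection{Regional proximality and local almost periodicity}

The \textit{regionally proximal relation} $Q$ consists of the pairs $(x,x')$ for which there are nets $x_n\to x$, $x_n'\to x'$ and $\{t_n\}$ with $\lim t_nx_n=\lim t_nx_n'$. A point $x$ is \textit{locally almost periodic} (l.a.p.) if each neighborhood of $x$ contains $BV$ for some neighborhood $V$ of $x$ and some syndetic $B\subseteq T$. We obtain syndeticity in its strongest sense: there is a finite $K\subseteq T$ such that $Kt$ meets $B$ for all $t\in T$.

\begin{cor}[{cf.~\cite[Theorems~0.14, 2.5 and 5.8]{Dai} for groups and for invertible abelian semiflows}]\label{cor}
Let $(T,X)$ be a surjective a.a. semiflow. Then:
\begin{enumerate}
\item[$(1)$] $Q=R$. In particular, $x$ is a.a. if and only if $Q[x]=\{x\}$.
\item[$(2)$] Every point of $X$ is l.a.p.
\end{enumerate}
\end{cor}

\begin{proof}
(1): By \eqref{back}, $Q\subseteq\cls E_O$ for each $O$, so $Q\subseteq R$. Conversely, let $(x,x')\in R$, and let $O$ be any open neighborhood of $x_0$. Every neighborhood of $(x,x')$ contains a pair in $E_O\cap(A\times A)$. By Lemma~\ref{pair}, some element of $T$ maps this pair into $O\times O$. Hence $(x,x')\in Q$.

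(2): Let $U$ be an open neighborhood of $x$, and pick $a\in A\cap U$. Choose $O$ and $O'$ with $E_O^2[a]\subseteq U$ and $TE_{O'}\subseteq E_O$. Put $V=E_{O'}[x]$ and $B=\{t\,|\,tx\in E_O[a]\}$. Then $BV\subseteq U$. By minimality and compactness, there is a finite $K\subseteq T$ such that the sets $k^{-1}[E_O[a]]$, $k\in K$, cover $X$. So $Kt$ meets $B$ for every $t\in T$.
\end{proof}

\end{document}
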